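# Aggregation of cells: oracle inequalities over all partitions in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate a signal on a $d$-dimensional lattice of $N$ points that is close to a piecewise polynomial on an unknown partition into $k$ rectangles. Chatterjee and Goswami asked whether the rate $k\log(N)/N$ can be attained in polynomial time, and proved this for $d=2$. We answer the question in every dimension. One convex quadratic program attains the exact minimax rate $k\log(eN/k)/N$, adaptively in $k$, and satisfies an oracle inequality with leading constant one. The program aggregates local least squares fits over fractional partitions, and its cells may be chosen from the data. We extend the method to polyhedral cells and arbitrary designs, to an unknown noise level, and to agnostic density estimation.

## 1 Introduction

Suppose that we observe
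$$y=\mu+\xi,\qquad \xi\sim\mathcal N(0,\sigma^2I_N),$$
where $\mu\in\mathbb R^N$ is arbitrary. Write $|\cdot|_2$ for the Euclidean norm and $\|u\|^2=|u|_2^2/N$. The loss of an estimator $\hat\mu$ is $\|\hat\mu-\mu\|^2$.

Let $N=n^d$ and index the coordinates by $\{1,\dots,n\}^d$. A *rectangle* is a product of $d$ nonempty integer intervals. Let $k_r(u)$ be the least size of a partition of the lattice into rectangles on each of which $u$ is a polynomial of degree at most $r$.

For fixed $d$ and $r$, least squares on the best partition for $\mu$ has risk of order $\sigma^2k_r(\mu)/N$. If the partition is unknown, penalized model selection (Birgé and Massart, 2001) loses only a factor $\log N$, but it searches through exponentially many partitions. Chatterjee and Goswami (2021, Section 3) therefore posed the following problem.

**Problem 1 (All rectangular partitions).** *Find an estimator, computable in time polynomial in $N$, whose risk is $O(\sigma^2k_r(\mu)\log(N)/N)$ for every $\mu$.*

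Building on Dyadic CART (Donoho, 1997), they use dynamic programming to optimize over the partitions generated by a decision tree. In the plane, every partition into $k$ rectangles is refined by a tree with $O(k)$ leaves, which solves the problem for $d=2$. For $d\ge3$ the available bound on the number of leaves is $O(k^{(d+1)/3})$, and the exponent $4/3$ cannot be improved for $d=3$ (Hershberger et al., 2005). Their risk bound inherits this power of $k$ unless the partition is suitably regular.

Other efficient methods also fall short of Problem 1. For $r=0$, thresholding in the tensor Haar basis gives $\sigma^2k(\log N)^{d+1}/N$. The nearly linear time algorithm of Diakonikolas et al. (2020) has an additional term of order $\sqrt{k/N}$. Chatterjee and Goswami (2022) compete with all rectangular partitions by using the sleeping experts of Freund et al. (1997). Their bound has extra logarithms and scales with the amplitude of the signal.

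We approach Problem 1 through aggregation. Call a *cell* a set of coordinates equipped with a linear model. For a partition $P$ into cells, let $\Pi_P$ be the projection that fits each cell by least squares.

**Problem 2 (Aggregation of cells).** *Given a data-driven collection $\hat F$ of cells, compute in time polynomial in $N$ and $|\hat F|$ an estimator such that, with high probability,*
$$\|\hat\mu-\mu\|^2\le\min_{P\subset\hat F}\Big(\|\Pi_P\mu-\mu\|^2+\frac{C\sigma^2\Delta(P)}{N}\Big).$$
*Here $P$ ranges over all partitions assembled from $\hat F$, and $\Delta(P)$ is nearly linear in $|P|$.*

Our starting point is an idea of Bellec (2016) for sparse regression. He runs $Q$-aggregation (Dai et al., 2012, 2014) on a small data-driven family of least squares fits, and controls the noise by a weighted union bound over a huge deterministic family. The huge family appears only in the proof.

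Applied to partitions, his method would need a short list containing a good partition, and finding one is the difficulty. A short list containing its *cells* is easy to find, since there are at most $N^2$ rectangles. We therefore give a weight to each cell, and require the weights of the cells containing any given point to sum to one. This is the classical linear relaxation of set partitioning (Balas and Padberg, 1976). We show that its solution needs no rounding, because it already predicts as well as the best partition, up to the minimax remainder.

Kur and Putterman (2022) also avoid identifying a partition, by working with all candidate simplices at once. Their method is designed for convex regression functions under a known design distribution.

Our results are as follows.

- Section 2 solves Problem 2.
- Section 3 solves Problem 1 for all $d$ and $r$, with $\log N$ improved to the optimal $\log(eN/k)$. The logarithm and the leading constant improve on Chatterjee and Goswami (2021) even for $d=2$. The same section treats polyhedral partitions of arbitrary designs.
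- Sections 4 and 5 deal with computation and with an unknown noise level.
- Section 6 gives polynomial-time agnostic estimators of multivariate histograms and piecewise polynomial densities. Their approximation factor is $3$ and their rate is $\sqrt{k\log(n)/n}$.

The longer proofs are deferred to the appendices.

## 2 Aggregation of a data-driven family of cells

For $B\subset\{1,\dots,N\}$, let $u_B$ be the vector equal to $u$ on $B$ and to zero elsewhere. A cell $a$ consists of a nonempty set $B_a$ and a linear space $V_a$ of vectors supported on $B_a$. Let $D_a=\dim V_a$, let $\Pi_a$ be the orthogonal projection onto $V_a$, and put $\hat\mu_a=\Pi_ay$.

Fix a finite deterministic dictionary $\mathcal D$ of cells, with weights $\pi_a>0$ such that $\sum_{a\in\mathcal D}\pi_a\le1$. A *partition* is a family $P\subset\mathcal D$ whose sets $B_a$ partition $\{1,\dots,N\}$. Then $\Pi_P=\sum_{a\in P}\Pi_a$ is an orthogonal projection. Define
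$$\ell_a(k)=\max\Big(0,\log\frac1{k\pi_a}\Big),\qquad \Delta(P)=\sum_{a\in P}\big(D_a+13+4\ell_a(|P|)\big).\tag{2.1}$$

Let $\hat F\subset\mathcal D$ be a data-driven collection containing at least one partition, and let $\hat\sigma^2\ge0$ be an estimator. Let $\mathcal K$ be the set of integers $1,2,4,8,\dots$ not exceeding $N$. For $F\subset\mathcal D$, let $\Theta(F)$ be the polytope of nonnegative arrays $\theta=((\theta_{a,k})_{a\in F,k\in\mathcal K},(\alpha_k)_{k\in\mathcal K})$ such that
$$\sum_{k\in\mathcal K}\alpha_k=1,\qquad \sum_{a:\,i\in B_a}\theta_{a,k}=\alpha_k\quad\text{for all } i,k.\tag{2.2}$$
The index $k$ is a guess for the number of cells. Put $\theta_a=\sum_k\theta_{a,k}$. These numbers form a *fractional partition*, meaning that $\sum_{a:\,i\in B_a}\theta_a=1$ for every $i$. Hence, for all $u\in\mathbb R^N$,
$$\sum_a\theta_au_{B_a}=u,\qquad \sum_a\theta_a|u_{B_a}|_2^2=|u|_2^2.\tag{2.3}$$

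Fix numbers $L_{a,k}\in[\ell_a(k),\ell_a(k)+1]$, which may be taken rational, and set
$$\hat\mu_\theta=\sum_a\theta_a\hat\mu_a,\qquad \mathrm{pen}(\theta)=\sum_a\theta_a|\hat\mu_a-(\hat\mu_\theta)_{B_a}|_2^2,$$
$$\Lambda(\theta)=\sum_{a,k}\theta_{a,k}(D_a+1+2L_{a,k})+4\sum_kk\alpha_k .$$
The first penalty is a local version of the one used in $Q$-aggregation. It measures how much overlapping fits disagree. The second charges for the cells in use. Our estimator is
$$\hat\mu=\hat\mu_{\hat\theta},\qquad \hat\theta\in\operatorname*{argmin}_{\theta\in\Theta(\hat F)}H(\theta),\qquad H(\theta)=|y-\hat\mu_\theta|_2^2+\tfrac12\mathrm{pen}(\theta)+12\hat\sigma^2\Lambda(\theta).\tag{2.4}$$

**Theorem 1.** *Let $\mu\in\mathbb R^N$ and $x>0$. There is an event of probability at least $1-e^{-x}$ on which, whenever $\hat\sigma^2\ge\sigma^2$,*
$$\|\hat\mu-\mu\|^2\le\min_{P\subset\hat F}\Big(\|\Pi_P\mu-\mu\|^2+\frac{12\hat\sigma^2\Delta(P)}N\Big)+\frac{24\sigma^2x}N.\tag{2.5}$$
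*The minimum is over all partitions contained in $\hat F$.*

If every $B_a$ is the whole set of coordinates, a partition is a single cell. We then recover, for Gaussian noise and up to constants, the sharp inequality in Theorem 1 of Bellec (2016). In general, the minimum in (2.5) can have exponentially many terms in $|\hat F|$.

A fractional partition need not be a mixture of partitions. On three points, for example, one may give weight $1/2$ to each pair. A union bound over partitions therefore cannot control the estimator. The additional ingredient is Lemma 2, which bounds the noise on the whole polytope (2.2).

Since $\Pi_P\mu$ is the point closest to $\mu$ in the range of $\Pi_P$, Theorem 1 also applies to nonlinear estimators.

**Corollary 1.** *Let $(\hat u_j)_{j\in\hat J}$ be a data-driven family of estimators, with $\hat u_j$ in the range of $\Pi_{\hat P_j}$ for a data-driven partition $\hat P_j\subset\mathcal D$. Take $\hat F\supset\bigcup_j\hat P_j$ and $\hat\sigma^2=\sigma^2$. With probability at least $1-e^{-x}$,*
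$$\|\hat\mu-\mu\|^2\le\inf_{j\in\hat J}\Big(\|\hat u_j-\mu\|^2+\frac{12\sigma^2\Delta(\hat P_j)}N\Big)+\frac{24\sigma^2x}N.$$

For instance, $\hat F$ may consist of the nodes of any number of regression trees grown on $y$. The aggregate competes with every pruning of every tree, and with every partition that combines nodes of different trees.

## 3 Aggregation of all rectangles

We return to the lattice. Let $\mathcal D$ consist of all rectangles $B$, each equipped with the polynomials of degree at most $r$, and let
$$D=\binom{d+r}{r},\qquad \pi_B=\frac1{2^dN|B|^2}.$$
At most $N$ rectangles have given side lengths, and $\sum_{l\ge1}l^{-2}<2$. Thus $\sum_B\pi_B\le1$.

**Theorem 2.** *Let $\hat\mu$ be the estimator (2.4) with $\hat F=\mathcal D$ and $\hat\sigma^2=\sigma^2$. It is computable in time polynomial in $N$ and $D$, with an exponent that depends on neither $d$ nor $r$. For every $\mu$ and $x>0$, with probability at least $1-e^{-x}$,*
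$$\|\hat\mu-\mu\|^2\le\min_{u\in\mathbb R^N}\Big(\|u-\mu\|^2+\frac{12\sigma^2k_r(u)}N\Big(D+3d+1+12\log\frac{eN}{k_r(u)}\Big)\Big)+\frac{24\sigma^2x}N.$$
*The same bound with $x=1$ holds for $\mathbb E\|\hat\mu-\mu\|^2$.*

*Proof.* Let $P$ be a partition of size $k=k_r(u)$ on which $u$ is piecewise polynomial. Then $\|\Pi_P\mu-\mu\|\le\|u-\mu\|$. As $k\le N$,
$$\ell_B(k)=\log(N/k)+d\log2+2\log|B|.$$
By concavity, $\sum_{B\in P}\log|B|\le k\log(N/k)$. Therefore
$$\Delta(P)\le k\big(D+13+3d+12\log(N/k)\big),$$
and Theorem 1 applies. Integrating over $x$ gives the bound in expectation. The running time is established in Section 4. ∎

Taking $u=\mu$ solves Problem 1. Nothing is assumed about the shapes of the rectangles, their arrangement, or the size of $\mu$.

The rate is optimal. A lower bound of this order appears in Chatterjee and Goswami (2021), and the following argument is enough here. Let $2d+1\le k\le N$ and $s=\lfloor(k-1)/(2d)\rfloor\ge k/(4d)$. Isolating one point splits a rectangle into at most $2d+1$ rectangles. Hence every vector $u$ with at most $s$ nonzero entries has $k_r(u)\le k$. The minimax risk over such vectors is at least $c\sigma^2s\log(eN/s)/N$ for an absolute $c>0$ (Birgé and Massart, 2001). Consequently,
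$$\inf_{\tilde\mu}\sup_{k_r(\mu)\le k}\mathbb E\|\tilde\mu-\mu\|^2\ \ge\ \frac{c}{4d}\,\frac{\sigma^2k}{N}\log\frac{eN}{k}.$$

### 3.1 Arbitrary designs and polyhedral cells

Let $z_1,\dots,z_N\in\mathbb R^d$ be arbitrary design points, with $N\ge2$. Let $\phi_1,\dots,\phi_N\in\mathbb R^D$ be arbitrary feature vectors, such as monomials in $z_i$.

Consider partitions of the design into sets $\{i:z_i\in K\}$, where each $K$ is an intersection of at most $m$ half-spaces. Let $\kappa_m(u)$ be the least size of such a partition for which, on each set, $u_i=\phi_i^T\beta$ for some $\beta$ depending on the set. Put $\kappa_m(u)=\infty$ if there is none.

**Theorem 3.** *There is an estimator, computable in time $N^{O(md)}D^{O(1)}$, such that for every $\mu$ and $x>0$, with probability at least $1-e^{-x}$,*
$$\|\hat\mu-\mu\|^2\le\min_{u\in\mathbb R^N}\Big(\|u-\mu\|^2+\frac{12\sigma^2\kappa_m(u)}N\big(D+13+4m\log(2N^d)\big)\Big)+\frac{24\sigma^2x}N.$$
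*If only axis-parallel boxes $K$ are allowed, the term $4m\log(2N^d)$ can be replaced by $8d\log N$, and the time is $N^{O(d)}D^{O(1)}$.*

*Proof.* Half-spaces cut out at most $2\sum_{j\le d}\binom{N-1}j\le2N^d$ subsets of the design (Cover, 1965). They can be listed in time $N^{O(d)}$ from the dual hyperplane arrangement. So there are at most $(2N^d)^m$ cells, or $N^{2d}$ in the case of boxes. Apply Theorem 1 with $\hat F=\mathcal D$, $\hat\sigma^2=\sigma^2$ and uniform weights. ∎

In particular, in fixed dimension, a function that is piecewise affine on an unknown triangulation with $k$ simplices is estimated at rate $\sigma^2k\log(N)/N$. The bound on the running time does not depend on $k$.

## 4 Computational complexity

By (2.3), $\mathrm{pen}(\theta)=\sum_a\theta_a|\hat\mu_a|_2^2-|\hat\mu_\theta|_2^2$. Also $y^T\hat\mu_a=|\hat\mu_a|_2^2$. On $\Theta(\hat F)$ we thus have
$$H(\theta)=|y|_2^2+\tfrac12|\hat\mu_\theta|_2^2-\tfrac32\sum_a\theta_a|\hat\mu_a|_2^2+12\hat\sigma^2\Lambda(\theta).\tag{4.1}$$
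The computation has two steps.

1. Fit each cell of $\hat F$ by least squares.
2. Minimize the convex quadratic function (4.1) subject to (2.2).

The program has $(|\hat F|+1)|\mathcal K|$ nonnegative variables and $N|\mathcal K|+1$ equality constraints, where $|\mathcal K|\le1+\log_2N$. For rational inputs it can be solved exactly in time polynomial in its size and the input length (Kozlov et al., 1980). The lattice has $(n(n+1)/2)^d\le N^2$ rectangles. This gives the running times in Theorems 2 and 3.

With a smaller budget, one may start from the nodes of a greedy tree and add cells in any data-dependent order. Theorem 1 holds for the collection reached when one stops.

## 5 A procedure that does not know the noise level

The same polytope yields an estimator of $\sigma^2$ by linear programming. Define
$$R(\theta)=\sum_a\theta_a|y_{B_a}-\hat\mu_a|_2^2,\qquad \hat\sigma^2=\frac4N\min\Big\{R(\theta):\theta\in\Theta(\hat F),\ \Lambda(\theta)\le\frac N{16}\Big\},\tag{5.1}$$
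with $\hat\sigma^2=0$ if the constraints are infeasible.

**Theorem 4.** *Let $\hat\mu$ be given by (2.4) and (5.1). For every $\mu$ and $x>0$, with probability at least $1-e^{-x}-3e^{-N/64}$, all partitions $P\subset\hat F$ with $\Delta(P)\le N/16$ satisfy*
$$\|\hat\mu-\mu\|^2\le\Big(1+\frac{96\Delta(P)}N\Big)\|\Pi_P\mu-\mu\|^2+\frac{144\sigma^2\Delta(P)}N+\frac{24\sigma^2x}N.$$

The rates of Section 3 thus hold with high probability without knowledge of $\sigma$, whenever they are below a small constant multiple of $\sigma^2$.

## 6 Aggregation of cells for density estimation

In this section we observe $X_1,\dots,X_n,X_1',\dots,X_n'$, independent with an arbitrary density $p$ on $\mathbb R^d$. We consider two classes of nonnegative functions. In both, the function vanishes outside at most $k$ bounded sets with disjoint interiors.

- In $\mathcal H_k$, the sets are axis-parallel boxes and the function is constant on each.
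- In $\mathcal S_{k,r}$, the sets are simplices and the function is a polynomial of degree at most $r$ on each.

Running times count arithmetic operations and comparisons.

**Theorem 5.** *Let $n\ge d+2$.*

*(i) There is an estimator, computable in time $n^{O(d)}$, such that for every $p$ and $k\ge 1$, with probability at least $1-2/n$,*
$$\|\hat p-p\|_1\le3\inf_{f\in\mathcal H_k}\|f-p\|_1+C\sqrt{\frac{kd\log n}n},$$
*where $C$ is an absolute constant.*

*(ii) For fixed $d$ and $r$, there is an estimator, computable in time polynomial in $n$, such that for every $p$ and $k\ge1$, with probability at least $1-2/n$,*
$$\|\hat p-p\|_1\le3\inf_{f\in\mathcal S_{k,r}}\|f-p\|_1+C_{d,r}\sqrt{\frac{k\log n}n}.$$

For $k\le n$, an error of order $\sqrt{k/n}$ is unavoidable. In dimension one, efficient estimators are due to Chan et al. (2014) and Acharya et al. (2017); see Compton and Li (2026) for the Hellinger loss.

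For multivariate histograms, Diakonikolas et al. (2018) reach additive error $\varepsilon$ with factor $11$ from $O(d2^dk\log^{d+2}(k/\varepsilon)/\varepsilon^2)$ observations, in nearly linear time. They note that $\tilde O(kd/\varepsilon^2)$ observations suffice for a method taking time $(1/\varepsilon)^{\Omega(kd)}$. Part (i) attains this smaller sample size, with factor $3$ and without $k$ in the exponent.

We now define the estimators. A cell is an open polytope $B_a$ with a function $q_a$ that is polynomial on $B_a$ and zero elsewhere. The collection $\hat F$ is built from $X'=(X_i')$.

- For (i), take all nonempty open boxes $B$ whose endpoints on each axis are coordinates of points of $X'$. Equip them with the heights $j/(n\operatorname{vol}B)$, $0\le j\le2n$.
- For (ii), let $\Sigma=\operatorname{conv}(0,e_1,\dots,e_d)$ and $\mathbb G=n^{-1}\mathbb Z\cap[-n,n]$. Take all pairs $B=A(S^0)$, $q=|\det A|^{-1}q^0\circ A^{-1}$. Here $A$ is an invertible affine map sending the vertices of $\Sigma$ to points of $X'$, $S^0$ is an open simplex with vertices in $\mathbb G^d$, and $q^0$ is a polynomial of degree at most $r$ with coefficients in $\mathbb G$.

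Let $\Theta'$ be the polytope of nonnegative arrays $((\theta_{a,k}),(\alpha_k))$, indexed by $a\in\hat F$ and $1\le k\le n$, such that
$$\sum_k\alpha_k=1,\qquad \sum_a\theta_{a,k}\mathbf 1_{B_a}\le\alpha_k\ \text{ on }\mathbb R^d,\qquad \sum_a\theta_{a,k}\le k\alpha_k.\tag{6.1}$$
Put $\theta_a=\sum_k\theta_{a,k}$. For $z\in\mathbb R^d$, let $U_\theta(z)$ equal $q_a(z)$ with probability $\theta_a$ for each cell containing $z$, and $0$ with the remaining probability. Its mean is $f_\theta(z)=\sum_a\theta_aq_a(z)$.

For independent $U=U_\theta(z)$ and $U'=U_{\theta'}(z)$, with expectations taken over these two variables only, define
$$s_{\theta,\theta'}(z)=\mathbb E\operatorname{sign}(U-U'),\qquad T(\theta,\theta')=\int\mathbb E\Big[\operatorname{sign}(U-U')\frac{U+U'}2\Big]dz-\frac1n\sum_{i=1}^ns_{\theta,\theta'}(X_i),$$
where $\operatorname{sign}0=0$. This is an average of Scheffé-type tests (Devroye and Lugosi, 2001; Baraud, 2021).

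Let $t=\log(n(|\hat F|+1))$ and $\Gamma(\theta)=5\sum_k\alpha_k\sqrt{kt/n}$. Choose $\hat\theta\in\Theta'$ such that
$$T(\hat\theta,\theta')+\Gamma(\hat\theta)-\Gamma(\theta')\le1/n\qquad\text{for all }\theta'\in\Theta',\tag{6.2}$$
and return $\hat p=\max(f_{\hat\theta},0)$. Appendix B shows that a linear program finds such a $\hat\theta$. The function $\hat p$ need not integrate to one, and normalizing it at most doubles the error.

## 7 Concluding remarks

To compete with the best partition, it suffices to list its cells among polynomially many candidates. The partition need not be hierarchical, and the algorithm never has to find it.

The aggregate is in general not piecewise polynomial on few cells. We do not know whether the rate of Theorem 2 can be attained efficiently by an estimator with $O(k)$ pieces when $d\ge3$. Our running times are also far from linear. A natural next step is to look for a data-driven collection of nearly linear size that contains a good partition, since Theorem 1 would apply to it unchanged.

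## A Proofs of Theorems 1 and 4

We view $\Theta(\hat F)$ as a subset of $\Theta(\mathcal D)$ by adding zero coordinates. For $f\in\mathbb R^N$, let $Q_{a,f}$ be the orthogonal projection onto $V_a+\operatorname{span}(f_{B_a})$, and let
$$Z_f(\theta)=\sum_a\theta_a|Q_{a,f}\xi|_2^2.$$

For a partition $P$ with $m$ cells, let $k$ be the largest power of two not exceeding $m$. Define $\theta^P$ by $\alpha_k=1$ and $\theta_{a,k}=1$ for $a\in P$, all other coordinates being zero. Then $\hat\mu_{\theta^P}=\Pi_Py$ and $\mathrm{pen}(\theta^P)=0$. Since $L_{a,k}\le\ell_a(m)+1+\log2$ and $k\le m$,
$$\Lambda(\theta^P)\le\sum_{a\in P}\big(D_a+9+2\ell_a(m)\big).\tag{A.1}$$

*Proof of Theorem 1.* For a partition $P\subset\mathcal D$, put $t_P=\sum_{a\in P}(2+\ell_a(|P|))$. We have $e^{-\ell_a(m)}\le m\pi_a$ and $\sum_{|P|=m}\prod_{a\in P}\pi_a\le1/m!$. Hence
$$\sum_Pe^{-t_P}\le\sum_{m\ge1}e^{-2m}\frac{m^m}{m!}\le\sum_{m\ge1}e^{-m}<1.$$
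Apply Lemma 2 to each deterministic vector $f=\Pi_P\mu$, with $t=x+t_P$. With probability at least $1-e^{-x}$,
$$Z_{\Pi_P\mu}(\theta)\le\sigma^2\big(4\Lambda(\theta)+8t_P+8x\big)$$
for all partitions $P\subset\mathcal D$ and all $\theta\in\Theta(\mathcal D)$. This event involves neither $\hat F$ nor $\hat\sigma^2$.

On this event, Lemma 1 gives for every partition $P\subset\hat F$
$$|\hat\mu-\mu|_2^2\le|\Pi_P\mu-\mu|_2^2+12\hat\sigma^2\Lambda(\theta^P)+12(\sigma^2-\hat\sigma^2)\Lambda(\hat\theta)+24\sigma^2(t_P+x).$$
If $\hat\sigma^2\ge\sigma^2$, the third term is nonpositive. By (A.1), $\Lambda(\theta^P)+2t_P\le\Delta(P)$. Dividing by $N$ proves (2.5). ∎

*Proof of Theorem 4.* A $\chi^2_N$ variable lies between $N-2\sqrt{Nt}$ and $N+2\sqrt{Nt}+2t$ with probability at least $1-2e^{-t}$ (Laurent and Massart, 2000). Use this with $t=N/64$, and use Lemma 2 with $f=\mu$ and $t=N/32$. With probability at least $1-3e^{-N/64}$,
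$$\tfrac34N\sigma^2\le|\xi|_2^2\le\tfrac32N\sigma^2,\qquad Z_\mu(\theta)\le\tfrac12N\sigma^2\ \text{ whenever }\Lambda(\theta)\le N/16.$$
We work on this event.

Let $P\subset\hat F$ satisfy $\Delta(P)\le N/16$. Then $\theta^P$ is feasible in (5.1), by (A.1). The vector $\hat\mu_a-\mu_{B_a}$ lies in the range of $Q_{a,\mu}$, so
$$|y_{B_a}-\hat\mu_a|_2^2\ge|\xi_{B_a}|_2^2-|Q_{a,\mu}\xi|_2^2.$$
By (2.3), every feasible $\theta$ has $R(\theta)\ge|\xi|_2^2-Z_\mu(\theta)\ge N\sigma^2/4$. Thus $\hat\sigma^2\ge\sigma^2$.

In the other direction, $R(\theta^P)\le|y-\Pi_P\mu|_2^2\le2|\xi|_2^2+2|\Pi_P\mu-\mu|_2^2$. Thus $\hat\sigma^2\le12\sigma^2+8\|\Pi_P\mu-\mu\|^2$. Substituting in (2.5) gives the result. ∎

## B Proof of Theorem 5

*Risk bound.* We have $t\le Cd\log n$ in case (i) and $t\le C_{d,r}\log n$ in case (ii).

Suppose that $kd\log n>n$ or, in case (ii), that $n$ is below the constant $n_0(d,r)$ of Lemma 4. Lemma 3 with the empty family and $k=1$ bounds the error by $3+15\sqrt{t/n}$, which suffices.

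Otherwise, choose $f$ within $1/n$ of the infimum. Replace it by the function $\tilde f$ of Lemma 4, and apply Lemma 3 conditionally on $X'$. The result follows because $kd\log(n)/n\le\sqrt{kd\log(n)/n}$.

*Existence and computation of $\hat\theta$.* The payoff $T(\theta,\theta')+\Gamma(\theta)-\Gamma(\theta')$ is antisymmetric and affine in each argument. By the minimax theorem, the corresponding game on $\Theta'\times\Theta'$ has value zero.

The sets $B_a$ are open. The pointwise constraint in (6.1) therefore needs to be imposed only once in each full-dimensional region of the arrangement of their facet hyperplanes. There are at most $(n+1)^d$ regions in case (i), and polynomially many in case (ii). Dualizing the maximum over $\theta'$ turns the game into a linear program of the claimed size.

Since $\sum_a\theta_a\le n$, it suffices to compute the coefficients of the payoff to accuracy $cn^{-3}$ for a small constant $c$. The payoff then changes by at most $1/(2n)$, and a minimizer satisfies (6.2).

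Apart from sample averages and the terms of $\Gamma$, the coefficients involve integrals of $|q_a|$ and $\operatorname{sign}(q_a-q_b)(q_a+q_b)$ over $B_a\cap B_b$. These are explicit in case (i). In case (ii), $\sup|q_a|\operatorname{vol}B_a\le n^{C}$ by construction, with $C=C_{d,r}$. Triangulate $B_a\cap B_b$ and map each simplex onto $\Sigma$. The resulting integrand is $O(n^C)$ and has a bounded number of monotone pieces on each line. A Riemann sum of mesh $h$ therefore has error $O(n^Ch)$, so polynomially many evaluations suffice. ∎

## C Technical lemmas

**Lemma 1.** *For every partition $P\subset\hat F$, with $f=\Pi_P\mu$,*
$$|\hat\mu-\mu|_2^2\le|f-\mu|_2^2+12\hat\sigma^2\big(\Lambda(\theta^P)-\Lambda(\hat\theta)\big)+3Z_f(\hat\theta).$$

*Proof.* By (4.1), $H(\theta)$ is the sum of $\frac12|\hat\mu_\theta|_2^2$ and an affine function. The first-order condition at $\hat\theta$ gives
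$$H(\hat\theta)+\tfrac12|\hat\mu-\Pi_Py|_2^2\le H(\theta^P).$$
Let $J(v)=\sum_a\hat\theta_a|\hat\mu_a-v_{B_a}|_2^2$. At each coordinate $i$, the weights of the cells containing $i$ form a probability distribution, under which $(\hat\mu_a)_i$ has mean $\hat\mu_i$. The bias–variance identity, summed over $i$, gives
$$J(v)=|\hat\mu-v|_2^2+\mathrm{pen}(\hat\theta).$$
Moreover, $|y-\Pi_Py|_2^2=|y-f|_2^2-|\Pi_P\xi|_2^2$. Hence
$$|y-\hat\mu|_2^2+\tfrac12J(\Pi_Py)+|\Pi_P\xi|_2^2\le|y-f|_2^2+12\hat\sigma^2\big(\Lambda(\theta^P)-\Lambda(\hat\theta)\big).$$

By Minkowski's inequality and (2.3), $J(f)^{1/2}\le J(\Pi_Py)^{1/2}+|\Pi_P\xi|_2$. Since $(b+c)^2\le\frac32b^2+3c^2$,
$$\tfrac13J(f)\le\tfrac12J(\Pi_Py)+|\Pi_P\xi|_2^2.$$
Combining the last two displays and substituting $y=\mu+\xi$, we get
$$|\hat\mu-\mu|_2^2\le|f-\mu|_2^2+12\hat\sigma^2\big(\Lambda(\theta^P)-\Lambda(\hat\theta)\big)+2\xi^T(\hat\mu-f)-\tfrac13J(f).$$

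Put $g_a=\hat\mu_a-f_{B_a}$. By (2.3), the last two terms equal $\sum_a\hat\theta_a(2\xi^Tg_a-|g_a|_2^2/3)$. As $g_a$ lies in the range of $Q_{a,f}$, each bracket is at most $3|Q_{a,f}\xi|_2^2$. ∎

**Lemma 2.** *Let $f\in\mathbb R^N$ be deterministic and let $t>0$. With probability at least $1-e^{-t}$,*
$$Z_f(\theta)\le\sigma^2\big(4\Lambda(\theta)+8t\big)\qquad\text{for all }\theta\in\Theta(\mathcal D).$$

*Proof.* Assume $\sigma=1$. We use Gaussian concentration: a 1-Lipschitz function of $\xi$ exceeds its mean by more than $s$ with probability at most $e^{-s^2/2}$ (Boucheron et al., 2013, Theorem 5.6). Set
$$\rho_{a,k}=\sqrt{D_a+1}+\sqrt{2L_{a,k}},\qquad e_{a,k}(\xi)=\max\big(0,|Q_{a,f}\xi|_2-\rho_{a,k}\big).$$
The rank of $Q_{a,f}$ is at most $D_a+1$, so $\mathbb P(e_{a,k}>s)\le e^{-L_{a,k}}e^{-s^2/2}$. Integration gives
$$\mathbb E\,e_{a,k}^2\le2e^{-L_{a,k}}\le2k\pi_a.$$

Define
$$G_k(\xi)=\max_w\Big(\sum_aw_ae_{a,k}(\xi)^2\Big)^{1/2},$$
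where $w$ ranges over the fractional partitions of $\mathcal D$. Each $w_a$ is at most one, so $\mathbb E G_k^2\le2k$.

The function $G_k$ is 1-Lipschitz, however much the cells overlap. Indeed, the range of $Q_{a,f}$ consists of vectors supported on $B_a$, so
$$\sum_aw_a\big(e_{a,k}(\xi)-e_{a,k}(\xi')\big)^2\le\sum_aw_a|(\xi-\xi')_{B_a}|_2^2=|\xi-\xi'|_2^2 .$$
Thus $G_k\le\sqrt{2k}+\sqrt{2(t+k)}$ with probability at least $1-e^{-t-k}$. Since $\sum_ke^{-k}<1$, with probability at least $1-e^{-t}$ we have $G_k^2\le8k+4t$ for all $k\in\mathcal K$.

If $\alpha_k>0$, then $(\theta_{a,k}/\alpha_k)_a$ is a fractional partition. If $\alpha_k=0$, all the $\theta_{a,k}$ vanish. On the event above, therefore,
$$Z_f(\theta)\le2\sum_{a,k}\theta_{a,k}\rho_{a,k}^2+2\sum_k\alpha_kG_k^2\le4\sum_{a,k}\theta_{a,k}(D_a+1+2L_{a,k})+16\sum_kk\alpha_k+8t.$$
The right side is $4\Lambda(\theta)+8t$. ∎

**Lemma 3.** *In the setting of Section 6, condition on $X'$. Let $1\le k\le n$, and let $f=\sum_{a\in P}q_a$ for a fixed family $P\subset\hat F$ of at most $k$ disjoint cells. With probability at least $1-1/n$,*
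$$\|\hat p-p\|_1\le3\|f-p\|_1+15\sqrt{kt/n}.$$

*Proof.* Write $\nu(g)=n^{-1}\sum_ig(X_i)-\int gp$ and $p(B)=\int_Bp$. Let $\theta'$ have $\alpha_k=1$ and $\theta'_{a,k}=\mathbf 1\{a\in P\}$, so that $U_{\theta'}=f$. Pointwise,
$$\operatorname{sign}(U-f)\Big(\frac{U+f}2-p\Big)\ge\frac12|U-f|-|f-p|.$$
Take $U=U_{\hat\theta}(z)$, average, and integrate over $z$. Jensen's inequality and (6.2) give
$$\tfrac12\|f_{\hat\theta}-f\|_1\le\|f-p\|_1+\tfrac1n+5\sqrt{kt/n}+\nu(s_{\hat\theta,\theta'})-\Gamma(\hat\theta).\tag{C.1}$$

For every $\theta\in\Theta'$,
$$s_{\theta,\theta'}=-\operatorname{sign}f+\sum_a\theta_ah_a,\qquad h_a=\big(\operatorname{sign}(q_a-f)+\operatorname{sign}f\big)\mathbf 1_{B_a}.$$
By the inequalities of Hoeffding and Bernstein, with probability at least $1-(|\hat F|+1)e^{-t}=1-1/n$,
$$\nu(-\operatorname{sign}f)\le\sqrt{2t/n},\qquad \nu(h_a)\le\sqrt{8p(B_a)t/n}+\frac{4t}{3n}\quad\text{for all }a.$$

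Fix $1\le j\le n$. By (6.1) and the Cauchy–Schwarz inequality, $\sum_a\theta_{a,j}\sqrt{p(B_a)}\le\alpha_j\sqrt j$. If $jt\le n$, it follows that
$$\sum_a\theta_{a,j}\nu(h_a)\le\alpha_j\Big(\sqrt{\frac{8jt}n}+\frac{4jt}{3n}\Big)\le5\alpha_j\sqrt{\frac{jt}n}.$$
If $jt>n$, the final bound still holds, because $|\sum_a\theta_{a,j}h_a|\le2\alpha_j$.

Summing over $j$ gives $\nu(s_{\hat\theta,\theta'})\le\sqrt{2t/n}+\Gamma(\hat\theta)$. We conclude from (C.1), using $t\ge1$ and $\|\hat p-p\|_1\le\|f_{\hat\theta}-f\|_1+\|f-p\|_1$. ∎

**Lemma 4.** *Let $n\ge d+2$ and $kd\log n\le n$. In case (i), let $f\in\mathcal H_k$. In case (ii), let $f\in\mathcal S_{k,r}$ and $n\ge n_0(d,r)$. With probability at least $1-1/n$, there is a sum $\tilde f=\sum_{a\in P}q_a$ over at most $k$ disjoint cells of $\hat F$ such that*
$$\|\tilde f-p\|_1\le\|f-p\|_1+Ckd\log(n)/n.$$
*The constant $C$ is absolute in case (i) and depends on $d,r$ in case (ii).*

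*Proof.* We either delete each piece $S$ of $f$ or replace it by a cell inside $S$. Setting $f$ to zero on a set $E$ increases the error by at most $\min(p(E),\int_Ef)$.

*Case (i).* We shrink to bounding boxes, as in Diakonikolas et al. (2018). Let $\varepsilon=4\log(n)/n$, and delete $S$ if $p(S)\le2d\varepsilon$. Otherwise, consider the $2d$ slabs of $S$ that adjoin its facets and have $p$-mass $\varepsilon$. With probability at least $1-2dkn^{-4}\ge1-1/n$, every such slab of every piece contains a point of $X'$.

The open bounding box $B$ of $X'\cap S$ then satisfies $p(S\setminus B)\le2d\varepsilon$, and we set $f$ to zero on $S\setminus B$. If $\int_Bf>2$, deleting $B$ as well reduces the error. Otherwise we round $\int_Bf$ to a multiple of $1/n$. The cost per piece is at most $2d\varepsilon+1/n$.

*Case (ii).* Let $q$ be the polynomial on $S$, and let $w=\int_Sq$. If $\int_S\min(p,q)\le w/2$, then
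$$\int_S|p-q|=p(S)+w-2\int_S\min(p,q)\ge p(S),$$
so deleting $S$ costs nothing. If $w\le24(d+1)\log(n)/n$, we delete $S$ at cost at most $w$. Consider a remaining piece, and note that $w<2$.

Use affine coordinates in which $S=\Sigma$. By equivalence of norms on polynomials, the measure $q\,dz$ has density at most $C_{d,r}w$ there. For a small $\eta=\eta(d,r)$, the $\eta$-neighbourhood of any hyperplane thus has $q$-mass at most $w/4$ in $S$. The rest of $S$ has $p$-mass at least $w/4$.

Split $X'$ into $d+1$ batches of size $\lfloor n/(d+1)\rfloor$. From the first, pick any point of $S$. From each later batch, pick a point of $S$ at distance at least $\eta$ from the affine hull of the points already picked. Each step fails with conditional probability at most $\exp(-wn/(8(d+1)))\le n^{-3}$. So all steps succeed, for all pieces, with probability at least $1-1/n$.

The chosen points span a simplex of volume at least $\eta^d\operatorname{vol}S$. Let $A$ map $\Sigma$ onto it. Then $S^0=A^{-1}(S)$ contains $\Sigma$ and has volume at most $\eta^{-d}\operatorname{vol}\Sigma$. A point of $S^0$ with barycentric coordinate $\lambda$ spans, with the opposite facet of $\Sigma$, a simplex of volume $|\lambda|\operatorname{vol}\Sigma$ inside $S^0$. Hence $S^0\subset[-\eta^{-d},\eta^{-d}]^d$. The polynomial $q^0=|\det A|\,q\circ A$ is nonnegative on $\Sigma$ with integral at most $2$, so its coefficients are bounded in terms of $d$ and $r$.

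Since $S^0$ contains a fixed ball, we can contract it towards the centre of that ball by a factor $1-C_d/n$ and then round its vertices to $n^{-1}\mathbb Z^d$ without leaving $S^0$. This removes a volume $O(1/n)$. We also round the coefficients of $q^0$ to $n^{-1}\mathbb Z$. For $n\ge n_0(d,r)$, the image under $A$ is a cell of $\hat F$ contained in $S$, at $L^1$ distance $O(1/n)$ from the original piece. ∎

## References

Acharya, J., Diakonikolas, I., Li, J. and Schmidt, L. (2017). Sample-optimal density estimation in nearly-linear time. *SODA*.

Balas, E. and Padberg, M. W. (1976). Set partitioning: a survey. *SIAM Review* 18.

Baraud, Y. (2021). Tests and estimation strategies associated to some loss functions. *Probab. Theory Related Fields* 180.

Bellec, P. C. (2016). Aggregation of supports along the Lasso path. *COLT*.

Birgé, L. and Massart, P. (2001). Gaussian model selection. *J. Eur. Math. Soc.* 3.

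Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford University Press.

Chan, S.-O., Diakonikolas, I., Servedio, R. A. and Sun, X. (2014). Efficient density estimation via piecewise polynomial approximation. *STOC*.

Chatterjee, S. and Goswami, S. (2021). Adaptive estimation of multivariate piecewise polynomials and bounded variation functions by optimal decision trees. *Ann. Statist.* 49. arXiv:1911.11562.

Chatterjee, S. and Goswami, S. (2022). Spatially adaptive online prediction of piecewise regular functions. arXiv:2203.16587.

Compton, S. and Li, J. (2026). Density estimation for Hellinger via minimum-distance estimators: mixtures of Gaussians, log-concave, and more. arXiv:2606.11469.

Cover, T. M. (1965). Geometrical and statistical properties of systems of linear inequalities with applications in pattern recognition. *IEEE Trans. Electronic Computers* 14.

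Dai, D., Rigollet, P. and Zhang, T. (2012). Deviation optimal learning using greedy $Q$-aggregation. *Ann. Statist.* 40.

Dai, D., Rigollet, P., Xia, L. and Zhang, T. (2014). Aggregation of affine estimators. *Electron. J. Statist.* 8.

Devroye, L. and Lugosi, G. (2001). *Combinatorial Methods in Density Estimation*. Springer.

Diakonikolas, I., Li, J. and Schmidt, L. (2018). Fast and sample near-optimal algorithms for learning multidimensional histograms. *COLT*. arXiv:1802.08513.

Diakonikolas, I., Li, J. and Voloshinov, A. (2020). Efficient algorithms for multidimensional segmented regression. arXiv:2003.11086.

Donoho, D. L. (1997). CART and best-ortho-basis: a connection. *Ann. Statist.* 25.

Freund, Y., Schapire, R. E., Singer, Y. and Warmuth, M. K. (1997). Using and combining predictors that specialize. *STOC*.

Hershberger, J., Suri, S. and Tóth, C. D. (2005). Binary space partitions of orthogonal subdivisions. *SIAM J. Comput.* 34.

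Kozlov, M. K., Tarasov, S. P. and Khachiyan, L. G. (1980). The polynomial solvability of convex quadratic programming. *USSR Comput. Math. Math. Phys.* 20.

Kur, G. and Putterman, E. (2022). An efficient minimax optimal estimator for multivariate convex regression. *COLT*. arXiv:2205.03368.

Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.* 28.
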